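\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{alem}[thm]{Lemma}
\newtheorem{aprop}[thm]{Proposition}
\newtheorem{acor}[thm]{Corollary}
\newtheorem{arem}[thm]{Remark}
\newenvironment{adem}{\par\noindent{\bf Proof. }}{\hfill\rule{2mm}{3mm}\par\medskip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ric}{\mathcal{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lopt}{\lambda_{\rm opt}}
\newcommand{\lni}{\lambda_{\rm NI}}

\title{A level set criterion for the dissipation of Fisher information for stochastic differential equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For elliptic, possibly non-reversible diffusions, we show that the curvature bound of Bakry and \'Emery is only needed in a spectral sense along hypersurfaces. The resulting criterion is intrinsic. It gives exponential decay of the Fisher information for all admissible entropies, decay of the perimeter, and the Gaussian isoperimetric inequality. It follows from the non-intrinsic criterion of Fontbona and Jourdain, for every square root of the diffusion matrix, and from the criteria of Arnold, Carlen and Ju and of Feng and Li. We exhibit a convex potential to which it applies while all of these fail. The numerical constant in the criterion is optimal, and in the Euclidean plane the criterion is the exact envelope of a family of pointwise conditions. For small noise, we answer the question of Fontbona and Jourdain on the best square root: explicit square roots approach the true decay rate, whose limit we compute.
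\end{abstract}

\section*{Introduction}

This paper deals with the speed at which the law of the solution to
\begin{equation}\label{sde}
dX_t=\sigma(X_t)dW_t+b(X_t)dt
\end{equation}
approaches its invariant probability measure $\mu$. Here $X_t\in\R^d$ with $d\geq2$, $W$ is a Brownian motion in $\R^{d'}$, and $a=\sigma\sigma^*$. Reversibility is not assumed.

Bakry and \'Emery \cite{BE} deduced exponential decay of the Fisher information from a pointwise lower bound on a curvature tensor. Their method was developed for general entropies in \cite{AMTU} and for non-reversible equations in \cite{ACJ}. Fontbona and Jourdain \cite[Theorems 2.4 and 2.6]{FJ} found another sufficient condition, $\Theta_\sigma\geq\lambda a$, where the matrix $\Theta_\sigma$ depends on $\sigma$ and not only on $a$. It can hold when the classical condition fails, and they asked which $\sigma$ gives the best rate. Feng and Li \cite{FL} later obtained a further pointwise condition for non-reversible equations.

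Variable curvature has also been exploited through spectral conditions on the whole space, for power entropies \cite{DNS} or Poincar\'e inequalities \cite{CFG}, and through intertwinings \cite{Hu}. Those results are of a different nature and we do not claim to contain them. For the Boltzmann entropy, decay of the Fisher information is essentially a restatement of the integrated $\Gamma_2$ inequality of \cite{BE} (see \cite{Le}), so the issue is to find geometric conditions which imply that inequality.

Our approach rests on one observation. The dissipation of the Fisher information splits, by the coarea formula, into integrals over the level sets of the density. It should therefore be enough that, on each hypersurface, the Schr\"odinger operator
$$-8\Delta_\Sigma+|A|^2+\Ric(n,n)$$
be bounded below by $\lambda$. Here $\Delta_\Sigma$ is the weighted Laplacian of the hypersurface, $A$ its second fundamental form, $n$ its normal, and $\Ric$ the Bakry--\'Emery tensor of the time-reversed process. The decomposition of the Hessian that we use is the one of Sternberg and Zumbrun \cite{SZ}. The potential $|A|^2+\Ric(n,n)$ is familiar from the second variation approach to isoperimetry \cite{Mo}.

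In the first section, we prove that this criterion yields the conclusions of \cite[Theorem 2.6]{FJ} and the decay of the Fisher information, without integrability assumptions on the solution. It also yields the isoperimetric inequality of Bakry and Ledoux \cite{BL}, whose functional is our main tool. One would like the plain average of $|A|^2+\Ric(n,n)$ to suffice for the decay of the Fisher information. This is false: the constant $8$ cannot be increased at all. The main proof is given in Appendix \ref{appA}.

In the second section, we introduce a family of pointwise conditions which imply the level set criterion and include those of \cite{ACJ,FJ,FL}. In the Euclidean plane, optimizing over this family gives exactly the level set criterion. We then solve the problem of the best $\sigma$ in the small noise limit. Proofs are in Appendix \ref{appB}, and the comparison with earlier criteria is in Appendix \ref{appC}. The third section contains two examples. One shows that the improvement is strict, and the other that $8$ is optimal.

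Three points are left open. We do not determine the best $\sigma$ at a fixed noise level. We prove the envelope formula only in the Euclidean plane. Finally we assume that $a$ is invertible, as in \cite[Theorem 2.6]{FJ}, whereas \cite[Theorem 2.4]{FJ} allows degenerate matrices.

Repeated indices are summed.

\section{Dissipation of the Fisher information under a level set criterion}\label{sec1}

We always assume:
\begin{itemize}
\item[$H1)$] The matrix $a$ is everywhere positive definite, and $a\in C^{2,\alpha}_{loc}$, $b\in C^{1,\alpha}_{loc}$ for some $\alpha>0$. The process does not explode and has an invariant probability measure $\mu=p_\infty dx$ with $0<p_\infty\in C^{2,\alpha}_{loc}$.
\end{itemize}
We equip $\R^d$ with the Riemannian metric $(a/2)^{-1}$. The symbols $\nabla$, $\langle\cdot,\cdot\rangle$ and $|\cdot|$ refer to it, so that $|\nabla f|^2=\frac12a_{ij}\partial_if\partial_jf$. They are Euclidean when $a=2I_d$. We write $\mu=e^{-V}{\rm vol}$ and
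$$\dv_\mu Z=\frac{\partial_k(p_\infty Z^k)}{p_\infty},\quad \Delta_\mu=\dv_\mu\nabla,\quad \bar b_i=-b_i+\frac{\partial_j(a_{ij}p_\infty)}{p_\infty},\quad F=\frac{\bar b-b}2.$$
Then $\dv_\mu F=0$, and the generator of \eqref{sde} is $L=\Delta_\mu-F$. The reversed stationary process has drift $\bar b$, generator $\bar L=\Delta_\mu+F$ and semigroup $\bar P_t$. If $X_0$ has density $\rho_0$ with respect to $\mu$, then $X_t$ has density $\rho_t=\bar P_t\rho_0$. Bochner's formula reads
\begin{equation}\label{bochner}
\Gamma_2(f):=\tfrac12\bar L|\nabla f|^2-\langle\nabla f,\nabla\bar Lf\rangle=|\nabla^2f|^2+\Ric(\nabla f,\nabla f),
\end{equation}
where $\Ric(\xi,\xi)={\rm Ric}(\xi,\xi)+\nabla^2V(\xi,\xi)-\langle\nabla_\xi F,\xi\rangle$.

The behaviour at infinity is controlled by a condition on the coefficients alone:
\begin{itemize}
\item[$H2)$] There are $\vartheta\in\{0,1\}$, $C<\infty$ and $\eta_k\in C^2_c(\R^d;[0,1])$, equal to $1$ on any given compact set for $k$ large, such that $|\nabla\eta_k|\leq C$ and $(\vartheta\Delta_\mu-F)\eta_k^2\leq C$.
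\end{itemize}
Taking $\eta_k=\eta(\cdot/k)$, we see that $H2)$ holds with $\vartheta=1$ if $\sigma$ and $b$ grow at most linearly. It holds with $\vartheta=0$ if $\sigma$ grows at most linearly and $\mu$ is reversible. Thus it covers both the globally Lipschitz equations and the superquadratic Langevin diffusions considered in \cite{FJ}.

The admissible entropies are the usual ones:
\begin{itemize}
\item[$H3)$] $U$ is continuous on $[0,\infty)$ and $C^4$ on $(0,\infty)$, $U(1)=U'(1)=0$, $U''>0$, and $1/U''$ is concave.
\end{itemize}
We set
$$H_U(\rho)=\int U(\rho)\,d\mu,\qquad I_U(\rho)=\int_{\{\rho>0\}}U''(\rho)|\nabla\rho|^2d\mu,$$
with the normalization of \cite{FJ}. Integrals involving $\nabla\rho$ are infinite by convention if $\rho\notin W^{1,1}_{loc}$.

By a {\it hypersurface} we mean an immersed $C^3$ hypersurface $\Sigma$, not necessarily complete, with a unit normal field $n$. We write $A$ for its second fundamental form, $|A|$ for the Hilbert--Schmidt norm, and $\mu_\Sigma$ for $e^{-V}$ times the Riemannian area. For $c>0$, let $\lambda_c\in[-\infty,\infty)$ be the supremum of the numbers $\lambda$ such that
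\begin{equation}\label{crit}
\int_\Sigma\Big[c|\nabla_\Sigma\psi|^2+\big(|A|^2+\Ric(n,n)\big)\psi^2\Big]d\mu_\Sigma\geq\lambda\int_\Sigma\psi^2d\mu_\Sigma
\end{equation}
for every hypersurface and every compactly supported Lipschitz function $\psi$ on it. This number depends only on $a$ and $b$, and is nondecreasing in $c$. Our {\it level set criterion} is
\begin{itemize}
\item[$LSC)$] $\lambda_8\geq\lambda$ for some $\lambda>0$.
\end{itemize}
Let $\G$ be the Gaussian isoperimetric profile on $[0,1]$, which satisfies $\G\G''=-1$ and $\G(0)=\G(1)=0$. Here is the main result.

\begin{thm}\label{main}
Assume $H1)$, $H2)$ and $LSC)$. Let $\rho_0$ be any probability density with respect to $\mu$, and let $t\geq0$.
\begin{itemize}
\item[a)] For every $U$ satisfying $H3)$,
$$I_U(\rho_t)\leq e^{-2\lambda t}I_U(\rho_0),\qquad H_U(\rho_0)\leq\frac{I_U(\rho_0)}{2\lambda},\qquad H_U(\rho_t)\leq e^{-2\lambda t}H_U(\rho_0).$$
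\item[b)] $\int|\nabla\rho_t|\,d\mu\leq e^{-\lambda t}\int|\nabla\rho_0|\,d\mu$.
\item[c)] For every locally Lipschitz $f:\R^d\to[0,1]$,
$$\sqrt\lambda\,\G\Big(\int f\,d\mu\Big)\leq\int\sqrt{\lambda\G(f)^2+|\nabla f|^2}\,d\mu.$$
\end{itemize}
\end{thm}

The proof is in Appendix \ref{appA}. Part c) is Bobkov's inequality \cite{Bo}, the functional form of the Gaussian isoperimetric inequality $\mu^+(E)\geq\sqrt\lambda\,\G(\mu(E))$, where $\mu^+$ is the Minkowski content. It was proved in \cite{BL} under a pointwise curvature bound.

Let $I$ denote $I_U$ for $U(y)=y\ln y-y+1$. The true rate is
$$\lopt=\sup\{\lambda\in\R:\ I(\rho_t)\leq e^{-2\lambda t}I(\rho_0)\mbox{ for all }\rho_0\mbox{ and }t\}.$$
Theorem \ref{main} gives $\lopt\geq\lambda_8$ when $\lambda_8>0$. No larger constant than $8$ will do.

\begin{thm}\label{eight}
For every $c>8$ there is a smooth strongly convex $V$ on $\R^2$, with bounded Hessian, such that $0<\lopt<\lambda_c$ for $a=2I_2$ and $b=-\nabla V$.
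\end{thm}

This is proved in Section \ref{ex2}. Taking $\psi=1$ in \eqref{crit}, we see that in this example $\lopt$ is also strictly below the infimum of the averages of $|A|^2+\Ric(n,n)$ over closed curves. To bound $\lopt$ from above we will use the following classical fact.

\begin{alem}\label{integ}
Assume $H1)$, with $a$, $b$, $p_\infty$ smooth. For every nonzero $u\in C_c^\infty(\R^d)$,
$$\lopt\leq\frac{\int e^u\Gamma_2(u)\,d\mu}{\int e^u|\nabla u|^2d\mu}.$$
\end{alem}
\begin{adem}
Since $I$ is homogeneous, we may take $\rho_0=e^u$. Let $h=-2\Delta_\mu u-|\nabla u|^2$. Then $I(\rho_t)-\int h\rho_t\,d\mu=\int\rho_t|\nabla\ln\rho_t-\nabla u|^2d\mu$ is nonnegative and vanishes at $t=0$. For $\lambda<\lopt$ we get $\int h\rho_t\,d\mu\leq e^{-2\lambda t}I(\rho_0)$, with equality at $t=0$. Hence $\int h\bar L\rho_0\,d\mu\leq-2\lambda I(\rho_0)$. Integrating by parts and using $\bar L\rho_0=\rho_0(\bar Lu+|\nabla u|^2)$ and $\int\bar L(\rho_0|\nabla u|^2)d\mu=0$, we find that the left-hand side equals $-2\int e^u\Gamma_2(u)\,d\mu$.
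\end{adem}

\section{Pointwise criteria and the choice of the square root}\label{sec2}

We now explain how to check $LSC)$. A {\it gauge} assigns a tangent vector $T(x,\xi)$ to each point $x$ and each tangent vector $\xi\neq0$ at $x$. We require that $T$ be $C^1$, positively homogeneous of degree two in $\xi$, and such that $\langle T(x,\xi),\xi\rangle=0$. It is {\it quadratic} if it is polynomial in $\xi$. Consider the condition
\begin{itemize}
\item[$G_\lambda)$] For every smooth $f$, $\ \Gamma_2(f)-\dv_\mu[T(\cdot,\nabla f)]\geq\lambda|\nabla f|^2$ wherever $\nabla f\neq0$.
\end{itemize}
By \eqref{bochner}, this is a pointwise algebraic condition on the first two derivatives of $f$. We write $\dv_\Sigma$ for the divergence on $\Sigma$ relative to $\mu_\Sigma$.

\begin{aprop}\label{gauge}
Suppose that a gauge $T$ satisfies $G_\lambda)$. On every hypersurface, the tangent field $G=T(\cdot,n)$ satisfies
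\begin{equation}\label{riccati}
|A|^2+\Ric(n,n)-\dv_\Sigma G-\tfrac18|G|^2\geq\lambda.
\end{equation}
Consequently $\lambda_8\geq\lambda$.
\end{aprop}

Let $\lni$ be the supremum of the numbers $\lambda$ such that $\Theta_\sigma\geq\lambda a$ on $\R^d$, for some $d'$ and some $C^2$ square root $\sigma:\R^d\to\R^{d\times d'}$ of $a$. The matrix $\Theta_\sigma$ is recalled in \eqref{theta}. In Appendix \ref{appC} we check the following.

\begin{acor}\label{dom}
Each of these conditions, with constant $\lambda$, implies $G_\lambda)$ for a quadratic gauge: the condition $\Theta_\sigma\geq\lambda a$, the condition of \cite{ACJ}, their combination in \cite[Appendix C]{FJ}, and the $\Gamma$-calculus condition of \cite{FL}. In particular $\lni\leq\lambda_8$.
\end{acor}

Section \ref{ex1} gives an example with $\lni=0<\lambda_8$. Note also that parts b) and c) of Theorem \ref{main} strengthen the conclusions of \cite{FJ} even when their criterion holds.

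When $d=2$ and $a=2I_2$, a gauge reduces to a scalar function. Put $\tau=(\cos\theta,\sin\theta)$ and $n=(\sin\theta,-\cos\theta)$. For $g\in C^1(\R^2\times S^1)$, define
\begin{equation}\label{planar}
\X g=\tau\cdot\nabla_xg-g\,\tau\cdot\nabla V,\qquad \Theta^c_g(x,\theta)=\Ric(n,n)+\X g-\frac{(\partial_\theta g)^2}4-\frac{g^2}c.
\end{equation}

\begin{thm}\label{dual}
Let $d=2$ and $a=2I_2$. Then $\lambda_c\geq\inf\Theta^c_g$ for all $c>0$ and all $g$. Moreover
$$\lambda_8=\inf_{K\subset\R^2\ \rm compact}\ \sup_{g\in C^1}\ \min_{K\times S^1}\Theta^8_g.$$
\end{thm}

We turn to the best square root for small noise. In the next statement and its proof, $D$ is the ordinary derivative and norms are Euclidean. Consider
$$a=2\eps I_d,\qquad b=-D\Phi-F,\qquad \dv F=0=F\cdot D\Phi,$$
for which $p_\infty\propto e^{-\Phi/\eps}$. Let $R=D^2\Phi-\frac12(DF+DF^*)$. The constant square root gives the infimum of the smallest eigenvalue of $R$, as in \cite{ACJ}. With a good square root, only one direction matters at each point.

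\begin{thm}\label{small}
Let $\Phi$ and $F$ be smooth, with $D^2\Phi$ and $DF$ bounded. Assume that the critical points of $\Phi$ are nondegenerate, that $\liminf_{|x|\to\infty}x\cdot D\Phi(x)/|x|>0$, and that
$$\lambda_*:=\inf_{\{D\Phi\neq0\}}\frac{D\Phi^*R\,D\Phi}{|D\Phi|^2}>0.$$
Then
$$\lim_{\eps\to0}\lni=\lim_{\eps\to0}\lambda_8=\lim_{\eps\to0}\lopt=\lambda_*.$$
For each $\delta>0$ there is an explicit matrix $\varsigma$, independent of $\eps$, such that $\sigma=\sqrt{2\eps}\,\varsigma$ satisfies $\Theta_\sigma\geq(\lambda_*-\delta)a$ for all small $\eps$.
\end{thm}

\begin{arem}
The potential need not be convex. Take $d=2$, $F=0$ and $\Phi=\frac12|x|^2+k^{-2}\beta(|x|)\cos(k\arg x)$ with $\beta\in C_c^\infty((1,2))$. As $k\to\infty$, the Hessian stays bounded, the gradient is radial up to $O(1/k)$, and $\lambda_*=1+O(1/k)$. The tangential second derivative is $1-\beta(|x|)\cos(k\arg x)/|x|^2+o(1)$, which can be made very negative.

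Theorem \ref{small} is a counterpart, for the Fisher information, of the theorem of Chewi and Stromme \cite{CS}. They identify the small noise limit of the logarithmic Sobolev constant with the Polyak--\L ojasiewicz constant.
\end{arem}

\section{Examples}\label{sec3}

In both examples $d=2$, $a=2I_2$ and $b=-\nabla V$, where $V$ is given up to an additive constant. Thus $\Ric=\nabla^2V$, and $H1)$, $H2)$ hold.

\subsection{A convex potential for which every square root fails}\label{ex1}

Let $v$ be smooth, with $v=0$ on $(-\infty,0]$, $0<v''\leq1$ on $(0,\infty)$ and $v''=1$ on $[1,\infty)$. Let $e_1,e_2,e_3$ be the unit vectors with polar angles $0,2\pi/3,4\pi/3$, and
$$V(x)=v(e_1\cdot x)+v(e_2\cdot x)+v(e_3\cdot x).$$

\begin{aprop}
No quadratic gauge satisfies $G_\lambda)$ with $\lambda>0$. In particular all the criteria in Corollary \ref{dom} fail, and $\lni=0$. However $\lambda_8>0$.
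\end{aprop}
\begin{adem}
A quadratic gauge in the plane has the form $T(x,n)=-(\omega(x)\cdot\tau)\tau$ for a $C^1$ vector field $\omega$. At $x=se_j$ with $s\geq0$, we have $\nabla V=v'(s)e_j$, and $\nabla^2V(n,n)=0$ for $n\perp e_j$. Put $G_j(s)=\omega(se_j)\cdot e_j$. Inequality \eqref{riccati} on the line $\R e_j$ gives
$$G_j'\geq\lambda+v'G_j+G_j^2/8\qquad\mbox{on }[0,\infty).$$
Since $e_1+e_2+e_3=0$, some $G_j(0)$ is nonnegative. If $\lambda>0$, this $G_j$ stays nonnegative and blows up in finite time, which is impossible. So $\lni\leq0$, and the constant square root gives $\lni=0$.

For the last assertion, let $\zeta\in C_c^\infty(\R^2;[0,1])$ be radially nonincreasing, equal to $1$ for $|x|\leq5$ and to $0$ for $|x|\geq6$. Set $g=g_1+2g_2$ with
$$g_1=-\frac{\tau\cdot\nabla V}{\sqrt{1+|\nabla V|^2}},\qquad g_2=\zeta(x)\,(x\cdot\tau-6\cos3\theta).$$
The functions $g$ and $\partial_\theta g$ are bounded, $\X g$ is invariant under $\tau\mapsto-\tau$, and
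\begin{equation}\label{lyap}
\X g\geq-C+\frac{(\tau\cdot\nabla V)^2}{\sqrt{1+|\nabla V|^2}}.
\end{equation}

We first check that $\X g\geq1$ wherever $\nabla^2V(n,n)=0$. At $x=0$ we have $\X g=2$. If $x\neq0$, then exactly one of the numbers $e_j\cdot x$, say $s$, is positive, and we may assume $\tau=e_j$. Then $s\geq\sqrt3|x|/2$, $\cos3\theta=1$, and
$$\X g_2=\zeta+(s-6)\big(e_j\cdot\nabla\zeta-\zeta v'(s)\big)\geq\zeta,\qquad \X g_1\geq-1+\frac{v'(s)^2}{\sqrt{1+v'(s)^2}}.$$
This gives the claim for $|x|\leq5$. For $|x|>5$ it follows from $s>4$ and $v'(s)\geq3$.

Next let $|x|\to\infty$ and $\nabla^2V(n,n)\to0$ along a sequence. Choose $j$ maximizing $s=e_j\cdot x$, so that $s\geq|x|/2$. Then $(e_j\cdot n)^2\leq\nabla^2V(n,n)\to0$. At most one other $e_i\cdot x$ is positive, so $e_j\cdot\nabla V\geq v'(s)/2$ and $|\nabla V|\leq2v'(s)$. Eventually $|\tau\cdot\nabla V|\geq v'(s)/4$, and $\X g\to\infty$ by \eqref{lyap}.

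By compactness there is therefore $\delta>0$ such that $\X g\geq1/2$ wherever $\nabla^2V(n,n)\leq\delta$. Hence
$$\Theta^8_{\eps g}\geq\min(\eps/2,\delta-C\eps)-C\eps^2,$$
which is positive for small $\eps$. Theorem \ref{dual} concludes the proof.
\end{adem}

\subsection{Optimality of the constant $8$}\label{ex2}

We prove Theorem \ref{eight} by perturbing a Gaussian measure. Fix $c>8$. Points are now written $(x,y)$, and subscripts $x,y$ denote derivatives. Put $V_0=\frac12x^2+y^2$, $\delta_x=\partial_x-x$ and $\delta_y=\partial_y-2y$. Let $w,h\in C_c^\infty(\R^2)$ satisfy
\begin{equation}\label{first}
w_{xx}+\delta_yh=0.
\end{equation}
Define
$$m=w_{xy}-\tfrac12\delta_xh,\qquad q=hw_y+h^2/c+m^2,\qquad \bar q(x)=\pi^{-1/2}\int q(x,y)e^{-y^2}dy.$$
Choose $Z(x)$ with $Z''=\bar q$, and set
$$V=V_0+\eps w+\eps^2Z.$$
For small $\eps>0$, $V$ is strongly convex with bounded Hessian. So $\lopt\geq\lambda_8>0$.

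\medskip\noindent{\it Lower bound on $\lambda_c$.} The function $k(x,y)=e^{y^2}\int_{-\infty}^y(q(x,s)-\bar q(x))e^{-s^2}ds$ solves $\delta_yk=q-\bar q$. Both $k$ and $k_x$ are bounded and vanish for large $|x|$. Take $g=\ell\sin\theta$ with $\ell=\eps h+\eps^2k$. Then $\Theta^c_g=n^*Mn$, where $M$ is symmetric and, uniformly on $\R^2$,
\begin{align*}
M_{11}&=V_{xx}+\ell_y-V_y\ell-\ell^2/c=1+\eps^2m^2+O(\eps^3),\\
M_{12}&=V_{xy}-\tfrac12(\ell_x-V_x\ell)=\eps m+O(\eps^2),\\
M_{22}&=V_{yy}-\ell^2/4=2+O(\eps).
\end{align*}
Thus $M\geq(1-C\eps^3)I_2$, and Theorem \ref{dual} gives $\lambda_c\geq1-C\eps^3$.

\medskip\noindent{\it Upper bound on $\lopt$.} Let $z>0$, $v\in C_c^\infty(\R^2)$ and $u=z(x+\eps v)$. Lemma \ref{integ} extends to this $u$ by truncation and dominated convergence. Let $\gamma_z$ be the Gaussian probability measure proportional to $e^{zx-V_0}$. We have
$$\frac{\Gamma_2(u)-|\nabla u|^2}{z^2}=\eps w_{xx}+\eps^2\big(|\nabla^2v|^2+v_y^2+2w_{xx}v_x+2w_{xy}v_y+\bar q\big)+O(\eps^3)$$
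and $e^{u-V}=e^{zx-V_0}\big(1+\eps(zv-w)+O(\eps^2e^{|x|})\big)$. By \eqref{first}, $\int w_{xx}\varphi\,d\gamma_z=\int h\varphi_y\,d\gamma_z$ for smooth $\varphi$. In particular the term of order $\eps$ integrates to zero. We obtain $\lopt\leq1+\eps^2\mathcal Q+O(\eps^3)$, with
$$\mathcal Q=\int\big(|\nabla^2v|^2+v_y^2+2hv_{xy}+2w_{xy}v_y+zhv_y+h^2/c+m^2\big)d\gamma_z.$$
Integration by parts in $x$ gives $\int zhv_y\,d\gamma_z=-\int(v_y\delta_xh+hv_{xy})\,d\gamma_z$. Therefore
\begin{equation}\label{Q}
\mathcal Q=\int\Big[v_{xx}^2+v_{yy}^2+2\Big(v_{xy}+\frac h4\Big)^2+(v_y+m)^2-\Big(\frac18-\frac1c\Big)h^2\Big]d\gamma_z.
\end{equation}
It remains to make $\mathcal Q$ negative.

\medskip\noindent{\it Choice of $w,h,v,z$.} We first allow polynomials. Put $\xi=x-z$, which is standard Gaussian under $\gamma_z$, and
$$H(x)=\frac{\xi^3}6-\frac{3\xi^4}{16z},\qquad P(x)=\frac{\xi^2}2-\frac{3\xi^3}{4z}.$$
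Only $P$ enters the construction: we take
$$h=P''=1-\frac{9\xi}{2z},\qquad w=2yP,\qquad v=-y\Big(\frac{P'}4+\frac z2\Big).$$
Then \eqref{first} holds, $v_{yy}=0$, $v_{xy}+h/4=0$ and $v_{xx}=9y/(8z)$. Moreover
$$v_y+m=\frac74P'-\frac z2+\frac12xP''-\frac12P'''=O\Big(\frac{1+\xi^2}z\Big),$$
because $P'=\xi-\frac{9\xi^2}{4z}$ and $xP''=z-\frac72\xi-\frac{9\xi^2}{2z}$. So the integral \eqref{Q} tends to $\frac1c-\frac18<0$ as $z\to\infty$. Fix $z$ for which it is negative.

Finally let $\zeta_N=\zeta(\cdot/N)$, where $\zeta\in C_c^\infty(\R)$ equals $1$ near $0$. Replace $h$, $w$ and $v$ by
$$(P\zeta_N)''(x)\,\zeta_N(y),\qquad-(P\zeta_N)(x)\,\delta_y\zeta_N(y),\qquad v\,\zeta_N(x)\zeta_N(y).$$
These functions have compact support and satisfy \eqref{first}. By dominated convergence, $\mathcal Q<0$ for large $N$. With this choice, $\lopt<\lambda_c$ for small $\eps$. \hfill\rule{2mm}{3mm}

\appendix

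\section{Proof of the main result of Section \ref{sec1}}\label{appA}

We call $f_0$ {\it regular} if it is $C^3$, takes its values in a compact interval $J\subset(0,\infty)$, and $|\nabla f_0|\in L^2(\mu)$. For such a function, $f_t=\bar P_tf_0$ is a weak solution of $\partial_tf=\bar Lf$ with values in $J$. By $H1)$ and local parabolic regularity \cite{BKRS,LSU}, the functions $\partial_tf$, $\partial_t\nabla f$ and the space derivatives of $f$ up to order three are continuous for $t>0$. Moreover $f$ and $\nabla f$ are continuous up to $t=0$. We write $r=|\nabla f|$ and $\D=\bar L-\partial_t$.

\subsection{A dissipation inequality}

Let $h_k=(\vartheta\Delta_\mu-F)\eta_k^2$. For $u\in C^2$,
\begin{equation}\label{ibp}
\int\eta_k^2\bar Lu\,d\mu=\int uh_k\,d\mu-2(1-\vartheta)\int\eta_k\langle\nabla\eta_k,\nabla u\rangle d\mu.
\end{equation}
Since $h_k\leq C$, $h_k\to0$ pointwise and $\int h_k\,d\mu=0$, we have $h_k\to0$ in $L^1(\mu)$.

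Apply \eqref{ibp} to $u=f^2$, use $\D(f^2)=2r^2$, and absorb the last term by Young's inequality. This gives $\int_0^t\int r^2d\mu\,ds<\infty$. For $\Psi\in C^2(J)$ we have $\D\Psi(f)=\Psi''(f)r^2$, and letting $k\to\infty$ in \eqref{ibp} now yields
\begin{equation}\label{ent}
\int\Psi(f_t)\,d\mu+\int_0^t\!\!\int\Psi''(f)r^2d\mu\,ds=\int\Psi(f_0)\,d\mu.
\end{equation}

\begin{aprop}\label{key}
Assume $H1)$, $H2)$ and $LSC)$. Let $f_0$ be regular, let $\phi\in C^2(J)$ be positive, and put $Q=\sqrt{\phi(f)^2+r^2}$. Then
\begin{equation}\label{keyineq}
\int Q_t\,d\mu+\int_0^t\!\!\int\frac{(\lambda+(\phi\phi'')(f))\,r^2}Q\,d\mu\,ds\leq\int Q_0\,d\mu.
\end{equation}
\end{aprop}

\begin{adem}
We omit the argument $f$ of $\phi$. On $\{r>0\}$ the level sets $\Sigma$ of $f_t$ are hypersurfaces with normal $n=\nabla f/r$. Put
$$r_n=\langle\nabla r,n\rangle,\qquad w=\nabla_\Sigma\ln r,\qquad\kappa=r^2/Q^2\in(0,1).$$
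The tangential block of $\nabla^2f$ is $\pm rA$, and $\nabla^2f\,n=\nabla r$. Hence
\begin{equation}\label{sz}
|\nabla^2f|^2=r^2|A|^2+2r^2|w|^2+r_n^2.
\end{equation}

{\it Step 1: a pointwise inequality.} Computing $\D(Q^2)$ in two ways gives
$$Q\D Q=\Gamma_2(f)+(\phi\phi''+\phi'^2)r^2-|\nabla Q|^2.$$
On $\{r=0\}$ this equals $|\nabla^2f|^2\geq0$. On $\{r>0\}$, the Cauchy--Schwarz inequality gives
$$|\nabla Q|^2=\frac{(\phi\phi'r+rr_n)^2}{Q^2}+\kappa r^2|w|^2\leq\phi'^2r^2+r_n^2+\kappa r^2|w|^2.$$
With \eqref{bochner} and \eqref{sz}, we get
\begin{equation}\label{point}
Q\D Q\geq r^2\big[|A|^2+\Ric(n,n)+(2-\kappa)|w|^2+\phi\phi''\big].
\end{equation}

{\it Step 2: use of the criterion.} Fix $p\in(1,5/4]$, write $\eta=\eta_k$, and let $\psi=\eta\sqrt{rQ^{p-2}}$. Since $\nabla_\Sigma\ln Q=\kappa w$,
$$\nabla_\Sigma\psi=\sqrt{rQ^{p-2}}\,\Big(\nabla_\Sigma\eta+\tfrac12\big(1-(2-p)\kappa\big)\eta w\Big).$$
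We use three elementary bounds:
$$0\leq1-(2-p)\kappa\leq1-\tfrac34\kappa,\qquad 8\eta|w||\nabla\eta|\leq\tfrac\kappa2\eta^2|w|^2+\tfrac{32}\kappa|\nabla\eta|^2,$$
and $2(1-\frac34\kappa)^2+\frac\kappa2\leq2-\kappa$. They give
\begin{equation}\label{psi}
8|\nabla_\Sigma\psi|^2\leq rQ^{p-2}\Big[(2-\kappa)\eta^2|w|^2+\frac{40}\kappa|\nabla\eta|^2\Big].
\end{equation}
For $\delta>0$, the function $(\psi-\delta)_+$ is Lipschitz with compact support on each hypersurface $\{f_t=y,\ r>0\}$. Apply \eqref{crit} to it, integrate in $y$ by the coarea formula, and let $\delta\to0$. Dominated convergence applies, because $r^2|A|^2$ and $r^2|w|^2$ are locally bounded by \eqref{sz}. We obtain
$$\int_{\{r>0\}}r\Big[8|\nabla_\Sigma\psi|^2+\big(|A|^2+\Ric(n,n)-\lambda\big)\psi^2\Big]d\mu\geq0.$$
Together with \eqref{point} and \eqref{psi}, this implies
\begin{equation}\label{level}
\int\eta^2Q^{p-1}\D Q\,d\mu\geq\int\eta^2Q^{p-2}(\lambda+\phi\phi'')r^2d\mu-40\int Q^p|\nabla\eta|^2d\mu.
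\end{equation}

{\it Step 3: removal of the cutoff.} We have $\D(Q^p/p)=Q^{p-1}\D Q+(p-1)Q^{p-2}|\nabla Q|^2$ and
$$2\eta Q^{p-1}|\nabla\eta||\nabla Q|\leq(p-1)\eta^2Q^{p-2}|\nabla Q|^2+\frac{Q^p|\nabla\eta|^2}{p-1}.$$
So \eqref{ibp} with $u=Q^p/p$ and \eqref{level} give
$$\frac d{dt}\int\eta_k^2\frac{Q^p}p\,d\mu+\int\eta_k^2Q^{p-2}(\lambda+\phi\phi'')r^2d\mu\leq C_p\int Q^p\big((h_k)_++|\nabla\eta_k|^2\big)d\mu.$$
The function $Q^p\leq1+Q^2$ is integrable on $[0,t]\times\R^d$ for $ds\otimes\mu$, and $Q_0^p\leq1+Q_0^2\in L^1(\mu)$. Integrate in time, let $k\to\infty$, and then let $p\downarrow1$. Fatou's lemma for the term at time $t$ and dominated convergence for the others give \eqref{keyineq}.
\end{adem}

\subsection{Proof of Theorem \ref{main}}

{\it Regular data.} Take $\phi=N/U''$ in \eqref{keyineq} and subtract \eqref{ent} with $\Psi=\phi$. Since $\phi''\leq0$ and $\phi\leq Q$, the term $\phi''r^2(\phi/Q-1)$ is nonnegative and may be dropped:
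$$\int(Q_t-\phi(f_t))\,d\mu+\lambda\int_0^t\!\!\int\frac{r^2}Q\,d\mu\,ds\leq\int(Q_0-\phi(f_0))\,d\mu.$$
As $N\to\infty$, $2N(Q-\phi)$ increases to $U''(f)r^2$ and $2Nr^2/Q$ increases to $2U''(f)r^2$. Hence
$$I_U(f_t)+2\lambda\int_0^tI_U(f_s)\,ds\leq I_U(f_0).$$
In particular every $f_s$ is regular, so the same inequality holds from any initial time. Thus $I_U(f_t)$ is nonincreasing and $(1+2\lambda(t-s))I_U(f_t)\leq I_U(f_s)$ for $s\leq t$. Iterating gives $I_U(f_t)\leq e^{-2\lambda t}I_U(f_0)$. The same argument with constant $\phi\downarrow0$ gives b).

The choice $U(y)=(y-1)^2$ shows that $\int|\nabla f_t|^2d\mu\to0$. The functions $f_t$ are bounded and have constant mean $\bar f$. By the Poincar\'e inequality on balls, $f_t\to\bar f$ in $L^1(\mu)$. So \eqref{ent} gives
$$H_U(f_t)-U(\bar f)=\int_t^\infty I_U(f_s)\,ds\leq\frac{I_U(f_t)}{2\lambda}.$$
By Gronwall's lemma, the left-hand side decays at rate $2\lambda$.

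If $J\subset(0,1)$, take $\phi=\sqrt\lambda\,\G$, for which $\lambda+\phi\phi''=0$. Then \eqref{keyineq} gives $\int Q_0\,d\mu\geq\sqrt\lambda\int\G(f_t)\,d\mu$, and the right-hand side tends to $\sqrt\lambda\,\G(\bar f)$. This is c).

\medskip\noindent{\it General data.} Truncate $\rho_0$ to $f=(\rho_0\vee\frac1m)\wedge m$. This does not increase $H_U$, $I_U$ or $\int|\nabla\cdot|\,d\mu$. Replace $f$ by $1+\eta_k(f-1)$, and mollify. These two operations keep the values in $[\frac1m,m]$. They approximate $f$ in $L^1(\mu)$, and by $H2)$ also in $W^{1,q}(\mu)$ if $|\nabla f|\in L^q(\mu)$, $q=1,2$.

We obtain regular functions $f^{(j)}\to\rho_0$ in $L^1(\mu)$ along which the upper limit of each of the three functionals is at most its value at $\rho_0$. Then $\bar P_tf^{(j)}\to\rho_t$ in $L^1(\mu)$ for all $t$, and locally in $C^1$ for $t>0$ by interior estimates. Since the means tend to $1$, Fatou's lemma gives a) and b). For c), truncate to $[\frac1m,1-\frac1m]$, cut off towards the constant $\frac12$, and mollify. \hfill\rule{2mm}{3mm}

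\section{Proofs of the main results of Section \ref{sec2}}\label{appB}

\subsection{Proof of Proposition \ref{gauge}}

Condition $G_\lambda)$ involves only two derivatives of $f$, so it extends to $C^2$ functions. Let $x\in\Sigma$ and let $w$ be a tangent vector to $\Sigma$ at $x$. Choose a $C^2$ function $f$ vanishing on a piece of $\Sigma$ near $x$, with $\nabla f=rn$ there, and such that $r=1$, $\nabla_\Sigma r=w$ and $r_n=0$ at $x$. Extend $n$ by $\nabla f/r$, and $G$ by $T(\cdot,n)$.

At $x$ we have $\nabla_nn=w$. Since $G\perp n$, it follows that $\langle\nabla_nG,n\rangle=-\langle G,w\rangle$. Hence, at $x$,
$$\dv_\mu[T(\cdot,\nabla f)]=\dv_\mu(r^2G)=\dv_\Sigma G+\langle\nabla_nG,n\rangle+2\langle G,w\rangle=\dv_\Sigma G+\langle G,w\rangle.$$
By \eqref{sz}, $G_\lambda)$ becomes
$$|A|^2+\Ric(n,n)+2|w|^2-\langle G,w\rangle-\dv_\Sigma G\geq\lambda.$$
The choice $w=G/4$ gives \eqref{riccati}. Finally, for any $C^1$ tangent field $G$ and any $c>0$,
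\begin{equation}\label{picone}
\int_\Sigma\psi^2\Big(\dv_\Sigma G+\frac{|G|^2}c\Big)d\mu_\Sigma=\int_\Sigma\Big(\frac{\psi^2|G|^2}c-2\psi\langle G,\nabla_\Sigma\psi\rangle\Big)d\mu_\Sigma\geq-c\int_\Sigma|\nabla_\Sigma\psi|^2d\mu_\Sigma.
\end{equation}
So \eqref{riccati} implies \eqref{crit} with $c=8$. \hfill\rule{2mm}{3mm}

\subsection{Proof of Theorem \ref{dual}}

Along a unit speed curve with curvature $k=\theta'$, the field $G=-g\tau$ satisfies $-\dv_\Sigma G=\X g+k\partial_\theta g$. Since $k^2+k\partial_\theta g\geq-(\partial_\theta g)^2/4$,
$$|A|^2+\Ric(n,n)-\dv_\Sigma G-|G|^2/c\geq\Theta^c_g.$$
By \eqref{picone}, inequality \eqref{crit} holds with $\lambda=\min_{K\times S^1}\Theta^c_g$ whenever the support of $\psi$ is mapped into $K$. This proves the first assertion and the inequality $\geq$ in the second.

For the converse we may assume $\lambda:=\lambda_8>-\infty$. We build $g$ from a value function, as is done for Ma\~n\'e's critical value \cite{CIPP}. By smoothing the curvature, \eqref{crit} extends to $C^{1,1}$ arcs and to functions $\psi$ vanishing at their ends. For $z=(x,\theta)$ let
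$$S(z)=\inf\int_{-\ell}^0\Big[8\psi'^2+\big(k^2+\Ric(n,n)-\lambda\big)\psi^2\Big]e^{V(x)-V(\gamma(s))}ds.$$
The infimum is over $\ell>0$, unit speed $C^{1,1}$ arcs $\gamma$ with $\gamma(0)=x$ and $\gamma'(0)=\tau$, and Lipschitz $\psi$ with $\psi(-\ell)=0$ and $\psi(0)=1$.

Moving a competitor rigidly shows that $S$ is upper semicontinuous and locally bounded above. Any competitor can be prolonged by a unit segment on which $\psi$ decreases linearly to $0$. So \eqref{crit} shows that $S$ is locally bounded below.

Fix $\kappa,\beta\in\R$, and let $z_t=(x_t,\theta_t)$ be the flow of $\tau\cdot\nabla_x+\kappa\partial_\theta$. Prolong a competitor by this arc of constant curvature, with $\psi^2=e^{\beta s}$ on it. We get
$$e^{\beta t-V(x_t)}S(z_t)\leq e^{-V(x)}S(z)+\int_0^t\big(2\beta^2+\kappa^2+\Ric(n_s,n_s)-\lambda\big)e^{\beta s-V(x_s)}ds.$$
Hence, in the sense of distributions,
\begin{equation}\label{hj}
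\X S+\kappa\partial_\theta S+\beta S\leq2\beta^2+\kappa^2+\Ric(n,n)-\lambda.
\end{equation}

The group of orientation-preserving rigid motions acts simply transitively on $\R^2\times S^1$ and preserves the vector fields $\tau\cdot\nabla_x$ and $\partial_\theta$. Average $S$ over this group against a smooth approximation of the identity, to get smooth functions $S_\delta$. The coefficients $\tau\cdot\nabla V$ and $\Ric(n,n)$ are continuous and $S$ is locally bounded. So $S_\delta$ satisfies \eqref{hj} on $K\times S^1$ up to an error $o(1)$ which does not depend on $\kappa$ and $\beta$. At each point choose $\kappa=\partial_\theta S_\delta/2$ and $\beta=S_\delta/4$. This gives $\Theta^8_g\geq\lambda-o(1)$ on $K\times S^1$ for $g=-S_\delta$. \hfill\rule{2mm}{3mm}

\subsection{Proof of Theorem \ref{small}}

The coefficients are globally Lipschitz and $\Phi$ grows at least linearly, so $H1)$ and $H2)$ hold. By Corollary \ref{dom} and Theorem \ref{main}, $\lni\leq\lambda_8\leq\lopt$ as soon as $\lni>0$. It suffices to bound $\lopt$ from above and to construct $\varsigma$.

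\medskip\noindent{\it Upper bound.} Fix $x_0$ with $D\Phi(x_0)\neq0$, a number $m<\inf\Phi$, and $\zeta\in C_c^\infty(\R^d;[0,1])$ equal to $1$ near $x_0$. Put $\varphi=\zeta\,(\Phi-m-|x-x_0|^2)$. Then $\Phi-\varphi$ has its unique global minimum at $x_0$, and $D\varphi(x_0)=D\Phi(x_0)$. Lemma \ref{integ} with $u=\varphi/\eps$ gives
$$\lopt\leq\frac{\int\big(\eps|D^2\varphi|^2+D\varphi^*R\,D\varphi\big)e^{(\varphi-\Phi)/\eps}dx}{\int|D\varphi|^2e^{(\varphi-\Phi)/\eps}dx}.$$
By Laplace's principle the right-hand side tends to $(D\Phi^*R\,D\Phi/|D\Phi|^2)(x_0)$. So $\limsup\lopt\leq\lambda_*$.

\medskip\noindent{\it Lower bound.} For $|\xi|=1$ put
$$B(x,\xi)=\frac{|D\Phi|^2-(\xi\cdot D\Phi)^2}{\sqrt{1+|D\Phi|^2}}\geq0.$$
We claim that for some $K>0$,
\begin{equation}\label{finsler}
\xi^*R\xi+KB(x,\xi)\geq\lambda_*-\delta/2\qquad\mbox{for all }x\mbox{ and }|\xi|=1.
\end{equation}
Otherwise, since $R$ is bounded, there is a sequence with $B(x_j,\xi_j)\to0$ and $\xi_j^*R(x_j)\xi_j<\lambda_*-\delta/2$. Suppose that $|D\Phi(x_j)|$ stays away from $0$ along a subsequence. Then $\xi_j$ becomes parallel to $D\Phi(x_j)$, which contradicts the definition of $\lambda_*$. Hence $D\Phi(x_j)\to0$, and a subsequence of $(x_j)$ converges to a critical point $x_*$. By nondegeneracy, $D\Phi$ takes every direction in every neighbourhood of $x_*$. So $R(x_*)\geq\lambda_*I_d$, which is again a contradiction.

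Let $Y=KD\Phi/\sqrt{1+|D\Phi|^2}$ and $\omega(\xi)=\frac12(Y\xi^*-\xi Y^*)$. Then $Y$ and $DY$ are bounded, and $-2\xi^*\omega(\xi)D\Phi=KB(x,\xi)$ for $|\xi|=1$. We look for $\varsigma$ with
\begin{equation}\label{conn}
\varsigma\varsigma^*=I_d,\qquad(\partial_\xi\varsigma)\varsigma^*=\omega(\xi)\quad\mbox{for all }\xi.
\end{equation}
That a square root defines a metric connection, and that every metric connection arises in this way, is known \cite{ELL,NR}. We need uniform bounds, so we give a direct construction.

Let $E_{pq}=e_pe_q^*-e_qe_p^*$, where $(e_p)$ is the canonical basis. Write $\omega(\xi)=\sum_\iota\omega_\iota(x)\xi_jE_{pq}$, where $\iota=(j,p,q)$ runs over the $M$ triples with $p<q$. Fix $N\geq2M\max_\iota\|\omega_\iota\|_\infty$. Let $\varsigma$ be the $d\times2Md$ matrix formed by the blocks
$$\Big(\frac1{2M}\pm\frac{\omega_\iota(x)}{2N}\Big)^{1/2}\exp(\pm Nx_jE_{pq}).$$
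The squares of the prefactors are at least $1/(4M)$ and sum to $1$, and the exponentials are orthogonal. Thus \eqref{conn} holds, and $\varsigma$ is smooth with bounded first derivatives.

For $\sigma=\sqrt{2\eps}\,\varsigma$, the gauge \eqref{Tsigma} is $T_\sigma^k=-2\eps^2(\xi^*\omega(\xi))_k$. Also $\bar b=-D\Phi+F$ and $\xi^*\varsigma\,\partial_{kk}\varsigma^*\xi=-\sum_k|\partial_k\varsigma^*\xi|^2$. Formula \eqref{theta} then gives, uniformly in $x$ and $|\xi|=1$,
$$\frac{\xi^*\Theta_\sigma\xi}{2\eps}=\xi^*R\xi-2\xi^*\omega(\xi)D\Phi+O(\eps).$$
By \eqref{finsler}, this is at least $\lambda_*-\delta$ for small $\eps$. \hfill\rule{2mm}{3mm}

\section{Comparison with the criteria of \cite{ACJ,FJ,FL}}\label{appC}

We prove Corollary \ref{dom}. In this appendix the argument $\xi$ of a gauge is viewed as a covector, with $\xi_l=\partial_lf$. Put
\begin{equation}\label{Tsigma}
T_\sigma^k(x,\xi)=\tfrac12(\sigma_{l'i}a_{mk}-\sigma_{ki}a_{ml'})\,\partial_m\sigma_{li}\,\xi_l\xi_{l'}.
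\end{equation}
The bracket is antisymmetric in $k$ and $l'$, so $\xi_kT_\sigma^k=0$ and $T_\sigma$ is a quadratic gauge. In the form obtained in \cite[Appendix B.2]{FJ}, the symmetric matrix $\Theta_\sigma$ is defined by
\begin{align}
\xi^*\Theta_\sigma\xi={}&\Big[\tfrac14\big(\partial_k\sigma_{lj}a_{km}\partial_m\sigma_{l'j}-\sigma_{ki}\partial_k\sigma_{lj}\sigma_{mj}\partial_m\sigma_{l'i}\big)+\tfrac12\bar b_m\partial_ma_{ll'}\notag\\
&\ +\tfrac12\sigma_{l'i}a_{mk}\partial_{mk}\sigma_{li}-a_{ml'}\partial_m\bar b_l\Big]\xi_l\xi_{l'}-\frac2{p_\infty}\partial_{x_k}\big[p_\infty T^k_\sigma(x,\xi)\big].\label{theta}
\end{align}

The following computation is that of \cite[Proposition 2.2]{FJ}. Write $\sigma_i=\sigma_{ki}\partial_k$. Since $2|\nabla f|^2=\sum_i(\sigma_if)^2$,
$$4\Gamma_2(f)=\sum_{i,j}(\sigma_j\sigma_if)^2+2\sum_i\sigma_if\,[\bar L,\sigma_i]f.$$
Split $\sigma_j\sigma_if$ into its symmetric and antisymmetric parts. In the last sum, the terms containing second derivatives of $f$ add up to $4\,\partial_{\xi_l}T^k_\sigma\,\partial_{kl}f$. Collecting the remaining terms gives
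$$\Gamma_2(f)-\dv_\mu[T_\sigma(\cdot,df)]=\frac12\,df^*\Theta_\sigma df+\frac1{16}\sum_{i,j}(\sigma_i\sigma_jf+\sigma_j\sigma_if)^2.$$
So $\Theta_\sigma\geq\lambda a$ implies $G_\lambda)$ for $T_\sigma$.

It is shown in \cite[Appendix C]{FJ} that the criterion of \cite{ACJ} comes from completing the square in $\Gamma_2$. It therefore implies $G_\lambda)$ for $T=0$. The combined criterion given there uses a $C^1$ weight $\alpha:\R^d\to[0,1]$. It implies $G_\lambda)$ for $\alpha T_\sigma$, because
$$\Gamma_2(f)-\dv_\mu(\alpha T_\sigma)=\alpha\big(\Gamma_2(f)-\dv_\mu T_\sigma\big)+(1-\alpha)\Gamma_2(f)-T_\sigma^k\partial_k\alpha.$$

Finally let $a=2I_d$. The condition used in \cite{FL} is that
$$|\nabla^2f|^2+\nabla^2V(\nabla f,\nabla f)-\nabla^2f(F,\nabla f)+(F\cdot\nabla f)\Delta_\mu f\geq\lambda|\nabla f|^2$$
for all $f$. Since $\dv_\mu F=0$, the left-hand side equals $\Gamma_2(f)-\dv_\mu[T(\cdot,\nabla f)]$ for the quadratic gauge $T(x,\xi)=|\xi|^2F-(F\cdot\xi)\xi$. \hfill\rule{2mm}{3mm}

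\end{document}
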